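# Rounding simplices with Bernstein polynomials: a short proof of the proportionality principle and the product inequality for Lipschitz simplicial volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula that rounds the λ-Lipschitz simplices of a complete Riemannian manifold to a locally finite family of smooth simplices. The formula commutes with taking faces and increases the Lipschitz bound arbitrarily little. It yields short proofs of the product inequality and the proportionality principle for the Lipschitz simplicial volume. No curvature hypothesis is needed, and both results hold for each fixed bound on the Lipschitz constant.

## 1. Introduction

Manifolds are connected, oriented, without boundary and of positive dimension. Chains have real coefficients. We give the standard simplex $\Delta^k\subset\mathbb R^{k+1}$ the metric $\frac12\sum_i|t_i-t_i'|$, so that its edges have length 1. For a locally finite chain $c=\sum a_\sigma\sigma$ in a Riemannian manifold $M$, put $|c|_1=\sum|a_\sigma|$ and $\operatorname{Lip}(c)=\sup_{a_\sigma\ne0}\operatorname{Lip}(\sigma)$. For $0<L\le\infty$ define

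$$\|M\|_L=\inf\{|c|_1 : c\text{ is a locally finite fundamental cycle},\ \operatorname{Lip}(c)<L\}\in[0,\infty].$$

Our metric on $\Delta^k$ is bi-Lipschitz to the Euclidean one, so $\|M\|_\infty$ is Gromov's Lipschitz simplicial volume $\|M\|_{\rm Lip}$.

**Theorem 1.** *Let $M$ and $N$ be complete Riemannian manifolds and let $0<L\le\infty$.*

**(a)** *$\|M\|_L\,\|N\|_L\le\|M\times N\|_L$. If the right side is finite, so are both factors on the left.*

**(b)** *If $M$ and $N$ have finite volume and isometric universal covers, then*

$$\frac{\|M\|_L}{\operatorname{vol}M}=\frac{\|N\|_L}{\operatorname{vol}N}.$$

### Previous results

The case $L=\infty$ is known.

- For closed manifolds, (a) is due to Gromov [G], and (b) to Gromov [G] and Thurston [T]. Löh [Lö] completed Thurston's proof.
- Löh and Sauer [LS] proved both statements in non-positive curvature, using geodesic straightening.
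- Strzałkowski [S] proved both for sectional curvature bounded above, using piecewise straightening in exponential neighbourhoods and piecewise $C^1$ homology theories.
- Franceschini [F] proved both without curvature hypotheses. This is the best previous result. His "pseudostraightening" is built equivariantly on the universal cover, by induction on the dimension of the simplices. The construction uses CAT(κ) estimates, nets in spaces of simplices, extensions of smooth homotopies, and a relative smoothing lemma based on Nash's embedding theorem.

### What is new

The main contribution is a simpler proof.

1. The straightening constructions are replaced by the closed formula (3) below. It involves no induction, subdivision or comparison geometry, and it works with any smooth embedding of $M$ in Euclidean space. Compatibility with faces, smoothness, local finiteness and measurability can be read off from it. Only one estimate is needed.
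2. The product inequality follows from one application of the Hahn–Banach theorem in $\ell^1$. The sparse cycles and the cohomology with Lipschitz compact supports used in [LS, S] are not needed.
3. The formula almost preserves Lipschitz bounds, so the same proof covers finite $L$. I have not found this refinement in the literature. Related statements for other geometric variants of simplicial volume appear in [G, §4.5].

The plan for (b), to smear a cycle and then discretize it, is that of [T, LS, S, F]. The properties listed in Lemma 2 parallel those of Franceschini's operator, although we work with one Lipschitz bound at a time. The use of Hahn–Banach for (a) goes back to [G]. The probabilistic treatment of Bernstein polynomials is Bernstein's own (see [Lo]), and in one variable they are known to preserve Lipschitz constants [BEP].

No result about simplicial volume is used below. Besides textbook singular homology, integration theory and Hahn–Banach, we use two classical theorems.

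- **Whitney** [Le, Ch. 6]. Every smooth manifold $M$ embeds in some $\mathbb R^r$, and there is a smooth retraction $\pi:T\to M$ from an open neighbourhood $T$ of $M$.
- **Myers–Steenrod** [MS]. The isometry group of a complete Riemannian manifold is a Lie group acting smoothly. The action is proper, by Arzelà–Ascoli.

## 2. Notation

Let $M$ be complete, of dimension $n$. We write $|\cdot|_M$ for the Riemannian norm, $d$ for the Riemannian distance and $|\cdot|$ for Euclidean norms.

Let $e_0,\dots,e_k$ be the vertices of $\Delta^k$, and let $D_{ab}$ denote differentiation in the direction $e_a-e_b$. The unit ball of our norm on the tangent space of $\Delta^k$ is the convex hull of the vectors $e_a-e_b$. So a smooth simplex $\sigma$ is λ-Lipschitz if and only if $|D_{ab}\sigma|_M\le\lambda$ for all $a,b$. The image of a λ-Lipschitz simplex has diameter at most λ.

When $\lambda>0$ is fixed, $S_k(M)$ denotes the space of smooth λ-Lipschitz $k$-simplices, with the $C^1$ topology.

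We regard a smooth $n$-form $\omega$ as the cochain $\sigma\mapsto\int_\sigma\omega$ on smooth simplices. By Stokes' theorem it vanishes on boundaries. If the form $\omega$ is bounded, this cochain is a bounded continuous function on $S_n(M)$.

Every locally finite $n$-cycle $c$ represents a real multiple $\deg(c)[M]$ of the fundamental class. If $c$ is smooth and $\omega$ has compact support, then

$$\omega(c)=\deg(c)\int_M\omega. \tag{1}$$

If moreover $|c|_1$ and $\operatorname{Lip}(c)$ are finite, then (1) holds for every bounded integrable $\omega$. To see this, apply (1) to $\chi_j\omega$ for compactly supported cutoffs $0\le\chi_j\uparrow1$, and use dominated convergence.

## 3. Rounding

**Lemma 2.** *Let $0<\lambda<\lambda'<\infty$. To each λ-Lipschitz simplex $\sigma:\Delta^k\to M$ with $k\le n$, one can assign a smooth $\lambda'$-Lipschitz simplex $\hat\sigma$ and a homotopy $H_\sigma:\Delta^k\times[0,1]\to M$ from $\sigma$ to $\hat\sigma$, with the following properties.*

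- **(R1)** *The restriction of $H_\sigma$ to the $i$-th face is $H_{\partial_i\sigma}$. In particular $\partial_i\hat\sigma=\widehat{\partial_i\sigma}$.*
- **(R2)** *The paths $s\mapsto H_\sigma(t,s)$ have speed at most 1.*
- **(R3)** *Each compact set meets only finitely many distinct simplices $\hat\sigma$.*
- **(R4)** *For $\sigma\in S_k(M)$, the map $H_\sigma$ is smooth and $|D_{ab}H_\sigma|_M\le\lambda'$. There is a countable Borel partition of $S_k(M)$ such that, on each part, $\hat\sigma$ is constant and $\sigma\mapsto H_\sigma$ is $C^1$-continuous.*

*Proof.* **The formula.** Fix an embedding $M\subset\mathbb R^r$ and a retraction $\pi:T\to M$ as above. For $x\in\mathbb R^r$ and an integer $m\ge1$, let $[x]_m=m^{-2}\lfloor m^2x\rfloor$, taken coordinatewise. The Bernstein polynomial of $\sigma$ with rounded coefficients is

$$B_m\sigma(t)=\sum_{\alpha_0+\dots+\alpha_k=m}\frac{m!}{\alpha_0!\cdots\alpha_k!}\;t_0^{\alpha_0}\cdots t_k^{\alpha_k}\;[\sigma(\alpha/m)]_m , \tag{2}$$

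where the $\alpha_i$ are non-negative integers. Setting $t_i=0$ leaves only the terms with $\alpha_i=0$, so $B_m$ commutes with taking faces.

If $M$ is not compact, a single degree $m$ may not suffice. We therefore let each vertex of $\sigma$ choose a degree $m_i$, and interpolate:

$$P_\sigma(t)=\sum_{i=0}^k t_i\,B_{m_i}\sigma(t),\qquad \hat\sigma=\pi\circ P_\sigma,\qquad H_\sigma(t,s)=\pi\big((1-s)\sigma(t)+sP_\sigma(t)\big). \tag{3}$$

**The estimate.** We claim that each compact $K\subset M$ has a threshold $m(K)$ with the following property. If $\sigma$ lies in $K$ and all $m_i\ge m(K)$, then (3) is defined, $\hat\sigma$ is $\lambda'$-Lipschitz, and the derivative bounds in (R2) and (R4) hold.

Fix a compact neighbourhood $Q\subset T$ of $K$ in $\mathbb R^r$. The constants in $O(\cdot)$ below are independent of $\sigma$, $t$, $s$ and the degrees.

For $z\in T$, consider the seminorm $\|v\|_z=|d\pi_z(v)|_M$ on $\mathbb R^r$. It equals $|v|_M$ when $z\in M$ and $v\in T_zM$. In a local orthonormal frame of $M$ it has the form $|A(z)v|$ for a smooth matrix function $A$. By compactness,

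$$\|v\|_z=O(|v|),\qquad \|v\|_z\le\|v\|_x+O(|v|\,|z-x|)\qquad(x,z\in Q). \tag{4}$$

Likewise, for $x\in K$ and $v\in T_xM$ with $|v|_M\le\lambda$, compactness and Taylor's formula give

$$|v|=O(|v|_M),\qquad \exp_xv=x+v+O(|v|_M^2). \tag{5}$$

In particular, $|x-y|=O(d(x,y))$ for $x,y$ in the image of $\sigma$.

Fix $t\in\Delta^k$. Let $X_1,\dots,X_{m-1}$ be independent random vertices of $\Delta^k$, each equal to $e_i$ with probability $t_i$. Put

$$Y_a=(X_1+\dots+X_{m-1}+e_a)/m,\qquad x_a=\sigma(Y_a).$$

Formula (2) and its derivative can be written as

$$B_m\sigma(t)=\sum_a t_a\,\mathbb E\,[x_a]_m,\qquad D_{ab}B_m\sigma(t)=\mathbb E\big(m[x_a]_m-m[x_b]_m\big).$$

The $X_j$ are independent with mean $t$, so $\mathbb E|Y_a-t|^2\le2/m$. Hence $\mathbb E|x_a-\sigma(t)|=O(m^{-1/2})$, and

$$|B_m\sigma(t)-\sigma(t)|=O(m^{-1/2}). \tag{6}$$

Next, $d(x_a,x_b)\le\lambda/m$, so $x_a=\exp_{x_b}(v/m)$ for some $v\in T_{x_b}M$ with $\|v\|_{x_b}=|v|_M\le\lambda$. By (5),

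$$m[x_a]_m-m[x_b]_m=v+O(1/m).$$

By (4), for $z\in Q$ the seminorm $\|\cdot\|_z$ of this vector is at most $\lambda+O(1/m+|z-x_b|)$. Taking expectations gives

$$\|D_{ab}B_m\sigma(t)\|_z\le\lambda+O\big(m^{-1/2}+|z-\sigma(t)|\big)\qquad(z\in Q). \tag{7}$$

Now let $m=\min_i m_i$ and $z=(1-s)\sigma(t)+sP_\sigma(t)$. By (6), both $|P_\sigma(t)-\sigma(t)|$ and $|z-\sigma(t)|$ are $O(m^{-1/2})$. So for large $m$ we have $z\in Q$, formula (3) is defined, and

$$|\partial_sH_\sigma(t,s)|_M=\|P_\sigma(t)-\sigma(t)\|_z=O(m^{-1/2}).$$

By the product rule,

$$D_{ab}P_\sigma=\sum_i t_i\,D_{ab}B_{m_i}\sigma+(B_{m_a}\sigma-B_{m_b}\sigma).$$

Thus (6) and (7) give $\|D_{ab}P_\sigma(t)\|_z\le\lambda+O(m^{-1/2})$. For $s=1$, this bounds $|D_{ab}\hat\sigma|_M$. If $\sigma$ is smooth, (4) gives the same bound for $\|D_{ab}\sigma(t)\|_z$, and hence for

$$|D_{ab}H_\sigma(t,s)|_M=\|(1-s)D_{ab}\sigma(t)+sD_{ab}P_\sigma(t)\|_z .$$

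This proves the claim.

**The degrees.** Fix $o\in M$. For integers $j\ge0$, let $K_j$ be the closed ball of radius $j+\lambda$ about $o$. It is compact because $M$ is complete. We may take the thresholds $m(K_j)$ to be nondecreasing in $j$. Given $\sigma$, put

$$j_i=\lceil d(o,\sigma(e_i))\rceil,\qquad m_i=m(K_{j_i}).$$

If $j=\min_i j_i$, then $\sigma$ lies in $K_j$ and all $m_i\ge m(K_j)$. So the claim applies to every $\sigma$, and (R2) holds.

Property (R1) holds because $m_i$ depends only on the point $\sigma(e_i)$, each $B_m$ commutes with faces, and the $i$-th term of $P_\sigma$ vanishes on the face $t_i=0$.

If $\hat\sigma$ meets a given compact set, then by (R2) $\sigma$ lies in its closed $(\lambda+1)$-neighbourhood, which is compact. This leaves finitely many possibilities for the degrees $m_i$ and the grid points $[\sigma(\alpha/m_i)]_{m_i}$. These data determine $P_\sigma$, which proves (R3).

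Finally, these data are Borel functions of $\sigma\in S_k(M)$ with countably many values. On each of their joint level sets $P_\sigma$ is fixed, so (3) gives the rest of (R4). ∎

Let $h\sigma$ be the usual signed sum of $k+1$ simplices triangulating the prism $H_\sigma$. By (R1), the standard computation [H, proof of Theorem 2.10] gives

$$\hat\sigma-\sigma=\partial h\sigma+h\partial\sigma. \tag{8}$$

**Corollary 3.** *The infimum defining $\|M\|_L$ may be taken over smooth cycles.*

*Proof.* Let $c=\sum a_\sigma\sigma$ be a fundamental cycle with $\operatorname{Lip}(c)<L$. Choose $\operatorname{Lip}(c)<\lambda<\lambda'<L$. By (R2), the chains $\hat c=\sum a_\sigma\hat\sigma$ and $hc$ are locally finite. By (8), $\hat c-c=\partial hc$. So $\hat c$ is a smooth fundamental cycle with $\operatorname{Lip}(\hat c)<L$ and $|\hat c|_1\le|c|_1$. ∎

## 4. From measures to locally finite cycles

Fix $0<\lambda<L$. A *measure cycle* is a finite signed Borel measure $\mu$ on $S_n(M)$ such that $\sum_i(-1)^i(\partial_i)_*\mu=0$. Equivalently,

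$$\int f(\partial\sigma)\,d\mu(\sigma)=0 \tag{9}$$

for every bounded Borel function $f$ on $S_{n-1}(M)$, extended linearly to chains. We write $|\mu|_1$ for the total variation of $\mu$, and $\omega(\mu)=\int\omega(\sigma)\,d\mu(\sigma)$. Every cycle in $\ell^1(S_n(M))$ is a measure cycle, whether or not it is locally finite.

**Proposition 4.** *Let $\omega$ be a bounded integrable $n$-form with $\int_M\omega=1$. If $\mu$ is a measure cycle with $\omega(\mu)\ne0$, then*

$$\|M\|_L\le\frac{|\mu|_1}{|\omega(\mu)|}.$$

*Proof.* Apply Lemma 2 with $\lambda<\lambda'<L$, and put

$$\hat\mu=\sum_\tau\mu\{\sigma:\hat\sigma=\tau\}\cdot\tau .$$

By (R3) and (R4), this is a well-defined, smooth, locally finite chain. It satisfies $\operatorname{Lip}(\hat\mu)<L$ and $|\hat\mu|_1\le|\mu|_1$.

By (R1), the coefficient of a simplex $\rho$ in $\partial\hat\mu$ is the left side of (9), with $f$ the indicator function of the $(n-1)$-simplices that round to $\rho$. So $\hat\mu$ is a cycle.

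By (8) and Stokes' theorem, $\omega(\hat\sigma)-\omega(\sigma)=\omega(h\partial\sigma)$. The function $\omega\circ h$ on $S_{n-1}(M)$ is bounded and Borel, by (R2) and (R4). Integrating and using (9) gives $\omega(\hat\mu)=\omega(\mu)$. By (1), $\hat\mu/\omega(\mu)$ is a fundamental cycle. ∎

## 5. Proof of the product inequality

Let $p=\dim M$ and $q=\dim N$. We may assume $\|M\times N\|_L<\infty$. Let $c=\sum a_\sigma\sigma$ be a smooth fundamental cycle of $M\times N$ with $|c|_1<\infty$ and $\operatorname{Lip}(c)\le\lambda<L$. By Corollary 3, it suffices to show that $\|M\|_L$ and $\|N\|_L$ are finite, with product at most $|c|_1$.

For a simplex $\sigma$ of $c$, put

$$\sigma'=\mathrm{pr}_M\circ\sigma|_{[e_0,\dots,e_p]}\in S_p(M),\qquad \sigma''=\mathrm{pr}_N\circ\sigma|_{[e_p,\dots,e_{p+q}]}\in S_q(N).$$

The usual cross product of a $p$-cochain $\psi$ and a $q$-cochain $\varphi$ is $(\psi\times\varphi)(\sigma)=\psi(\sigma')\varphi(\sigma'')$.

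**Contraction with a cocycle.** Let $\varphi$ be a bounded function on $S_q(N)$ with $\varphi(\partial\tau)=0$ for all $\tau\in S_{q+1}(N)$. Then

$$c_\varphi=\sum a_\sigma\,\varphi(\sigma'')\,\sigma'\in\ell^1(S_p(M))$$

is a cycle. Indeed, for every bounded function $f$ on $S_{p-1}(M)$, the Leibniz rule for cross products gives

$$f(\partial c_\varphi)=(\delta f\times\varphi)(c)=(f\times\varphi)(\partial c)=0,$$

and all sums converge absolutely. The same holds with the two factors exchanged.

**Normalization.** Choose top-degree forms $\omega$ on $M$ and $\eta$ on $N$ of integral 1, supported in compact coordinate balls $A$ and $B$. We check that

$$(\omega\times\eta)(c)=1. \tag{10}$$

Let $C$ be the smooth singular complex of $M\times N$. Let $C'\subset C$ be spanned by the simplices lying in $(M\setminus A)\times N$ or in $M\times(N\setminus B)$. These two sets are open, so $C/C'$ computes the homology of $M\times N$ relative to the complement of $A\times B$. The orientation class in this homology is the cross product of the orientation classes of $(M,M\setminus A)$ and $(N,N\setminus B)$. So the cocycle $\omega\times\eta$, which vanishes on $C'$, takes the value 1 on it.

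A simplex of $c$ that is not in $C'$ has projections meeting $A$ and $B$. It has diameter at most λ, so it lies in a fixed compact set. There are therefore finitely many such simplices. They form a cycle in $C/C'$, which represents the orientation class because $c$ is fundamental. This proves (10).

**Conclusion.** Consider the cycle

$$z=\sum a_\sigma\,\omega(\sigma')\,\sigma''\in\ell^1(S_q(N)).$$

By (10), $\eta(z)=1$ and $\omega(c_\eta)=1$. So $\|N\|_L$ and $\|M\|_L$ are finite, by Proposition 4. If $\|N\|_L=0$, we are done.

Otherwise, Proposition 4 says that $\eta$, restricted to the subspace of cycles in $\ell^1(S_q(N))$, has norm at most $1/\|N\|_L$. By Hahn–Banach, there is a function $\varphi$ on $S_q(N)$ with $\sup|\varphi|\le1/\|N\|_L$ that agrees with $\eta$ on all these cycles. In particular $\varphi$ vanishes on boundaries, so $c_\varphi$ is a cycle. Moreover,

$$\omega(c_\varphi)=\sum a_\sigma\,\omega(\sigma')\,\varphi(\sigma'')=\varphi(z)=\eta(z)=1 .$$

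Proposition 4 now gives $\|M\|_L\le|c_\varphi|_1\le|c|_1/\|N\|_L$. This proves Theorem 1(a). ∎

## 6. Proof of the proportionality principle

Let $U$ be the common universal cover. Since $\|\cdot\|_L$ does not depend on the orientation, we may assume that both covering maps preserve orientation. Both deck groups then lie in $G=\operatorname{Isom}^+(U)$. Let $\Gamma$ be the deck group of $p_N:U\to N$.

The following fact is known (see [LS, Lemma 4.2]). We include a proof for completeness.

**Lemma 5.** *The space $\Gamma\backslash G$ carries a right-$G$-invariant probability measure $\nu$.*

*Proof.* Let $\Omega\subset U$ be a Borel set meeting each $\Gamma$-orbit exactly once, and fix $u\in U$. Then $\Phi=\{g:gu\in\Omega\}$ meets each coset $\Gamma g$ exactly once. A left Haar measure $dg$, restricted to $\Phi$, induces a nonzero measure on $\Gamma\backslash G$ that does not depend on the choice of Borel coset representatives. Each right translation multiplies Haar measure, and hence the induced measure, by a constant. If the total mass is finite, these constants equal 1 and we can normalize. So it suffices to show that $\Phi$ has finite Haar measure.

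Take a continuous, compactly supported $f\ge0$ on $U$ with $\int_Uf=1$, and put $\bar f(x)=\int_Gf(g^{-1}x)\,dg$. This function is $G$-invariant and vanishes outside $G\cdot\operatorname{supp}f$. It is bounded on $\operatorname{supp}f$ because the action is proper, so it is bounded on $U$. By Tonelli's theorem,

$$\int_\Phi dg=\int_\Phi\sum_{\gamma\in\Gamma}\int_\Omega f(g^{-1}\gamma^{-1}x)\,dx\,dg=\int_\Omega\bar f\le\operatorname{vol}(N)\sup\bar f<\infty .\qquad∎$$

By symmetry and Corollary 3, it suffices to prove

$$\|N\|_L\le|c|_1\,\frac{\operatorname{vol}N}{\operatorname{vol}M} \tag{11}$$

for every smooth fundamental cycle $c=\sum a_\sigma\sigma$ of $M$ with $|c|_1<\infty$ and $\operatorname{Lip}(c)\le\lambda<L$.

We use Thurston's smearing. For $\sigma\in S_k(M)$, choose a lift $\tilde\sigma$ to $U$. Let $\mu_\sigma$ be the image of $\nu$ under the continuous map

$$\Gamma\backslash G\to S_k(N),\qquad \Gamma g\mapsto p_N\circ g\circ\tilde\sigma .$$

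By right invariance, the probability measure $\mu_\sigma$ does not depend on the lift. Hence $(\partial_i)_*\mu_\sigma=\mu_{\partial_i\sigma}$. It follows that $\mu=\sum a_\sigma\mu_\sigma$ is a measure cycle on $N$ with $|\mu|_1\le|c|_1$.

The covering maps and the elements of $G$ preserve the volume forms. Together with (1), this gives

$$\operatorname{dvol}_N(\mu)=\sum a_\sigma\operatorname{dvol}_M(\sigma)=\operatorname{vol}M .$$

Proposition 4, applied on $N$ with $\omega=\operatorname{dvol}_N/\operatorname{vol}N$, now gives (11). This proves Theorem 1(b). ∎
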